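\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Boundary Harnack inequality and maximum principle for singular fully nonlinear operators in non smooth domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the boundary behaviour of positive solutions of
\begin{equation}\label{eq}
F(x,\nabla u,D^2u)+h(x)\cdot\nabla u|\nabla u|^\alpha+V(x)u^{1+\alpha}=0,\qquad \alpha>-1,
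\end{equation}
and its consequences for the principal eigenvalue. The operator $F$ is homogeneous of degree $\alpha$ in the gradient and of degree one in the Hessian, and $|\nabla u|^{-\alpha}F$ is uniformly elliptic. We prove the boundary Harnack inequality for (\ref{eq}) in non tangentially accessible (NTA) domains, without any convexity or variational structure.

Let us recall where the question comes from. For linear operators, Berestycki, Nirenberg and Varadhan \cite{BNV} showed that the principal eigenvalue is the threshold for the maximum principle in any bounded domain. Birindelli and Demengel obtained the corresponding theory for (\ref{eq}) in smooth domains \cite{BD1}. In \cite{BD} they considered domains with a uniform exterior cone condition and found two eigenvalues $\lambda_e\le\bar\lambda$, by approximating the domain from outside and from inside. They proved the maximum principle below $\lambda_e$, and asked whether $\lambda_e=\bar\lambda$. The obstacle they point out is that the quotient of two functions vanishing on the boundary is not known to be bounded.

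Bounds on such quotients are available in three situations.
\begin{itemize}
\item The difference of two solutions satisfies uniformly elliptic inequalities, as for linear equations or for $F(D^2u)=0$. See \cite{CFMS,JK,BaBu,DS1,Ha1}, and \cite{AKS,DS2} for source and lower order terms.
\item The equation is in divergence form. For the $p$-Laplacian, Lewis and Nystr\"om \cite{LN1,LN2} treated Lipschitz domains. Recently Hara \cite{Ha2} reached all uniform domains, for homogeneous monotone operators, by energy estimates.
\item The boundary is ${\cal C}^{1,1}$, so that solutions can be compared with functions of the distance \cite{AKSZ,AJ,LOS}.
\end{itemize}
In a non smooth domain none of these covers an operator as simple as
$$|\nabla u|^\alpha\left(\cM^+_{a,A}(D^2u)+\frac{D^2u\nabla u\cdot\nabla u}{|\nabla u|^2}\right).$$
There is no energy, and the linearized equation has a drift of size $|D^2u|/|\nabla u|$, for which no bound is known. To our knowledge, for general operators depending on the direction of the gradient the inequality has not been established even in Lipschitz domains.

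We shall suppose that $F$ is H\"older continuous in $x$ and Lipschitz continuous in the direction of the gradient. Our main result, Theorem \ref{bhi}, is the following.

\medskip
\noindent{\em If $\Omega$ is an NTA domain and $u,v$ are positive solutions of (\ref{eq}) vanishing on $\partial\Omega\cap B_{C_0r}(\xi)$, then}
$$\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)}\qquad\mbox{\em for all }x,y\in\Omega\cap B_r(\xi),$$
{\em with constants independent of $u$, $v$, $\xi$ and $r$.}
\medskip

In the last section we prove that $\lambda_e=\bar\lambda$, and that the maximum principle holds exactly for $\lambda<\bar\lambda$, in two cases. The first is that of operators $|\nabla u|^\alpha G(x,D^2u)$ in any domain with an exterior corkscrew condition; for these operators this settles the problem of \cite{BD} completely. The second is that of operators depending on the direction of the gradient, in NTA domains. We do not settle the problem for the latter operators in exterior cone domains which are not NTA.

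The main tool is a Harnack inequality for the difference of two solutions, valid across critical points (Theorem \ref{diff}). If the level sets of $u<v$ are at distance at least $\ell$ from each other, the usual Harnack inequality gives $|\nabla\log(v-u)|\le C/\ell$. We improve the resulting bound on the oscillation of $\log(v-u)$ from $C\ell^{-1}$ to $\ell^{-1+\tau}$. This gain is what makes the errors at successive distances from the boundary summable, as they must be in the box argument of \cite{BaBu}. It rests on the fact that a negative power of the distance between the level sets is a subsolution of a Pucci equation without drift.

Comparing a solution with translates of another, to avoid critical points, is an idea of Barles and Busca \cite{BB}. Translations of variable length go back to Caffarelli \cite{C}; see \cite{Fe} for fully nonlinear equations. The use of Lin's estimate \cite{L} to gain a power is in the spirit of Caffarelli and Souganidis \cite{CS}.

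\section{Assumptions on $F$ and $\Omega$}

Let $N\ge2$, and let $S$ be the space of symmetric matrices, with the operator norm. We assume that $F:\R^N\times(\R^N\setminus\{0\})\times S\to\R$ satisfies, for some $\alpha>-1$, $0<a\le A$, $\Lambda\ge1$ and $\theta\in(0,1]$:
\begin{itemize}
\item[(H1)] $F(x,tp,\mu X)=t^\alpha\mu F(x,p,X)$ for $t>0$, $\mu\ge0$.
\item[(H2)] $a|p|^\alpha\tr Y\le F(x,p,X+Y)-F(x,p,X)\le A|p|^\alpha\tr Y$ for $Y\ge0$.
\item[(L)] $|F(x,p,X)-F(y,q,X)|\le\Lambda(|x-y|^\theta+|p-q|)|X|$ for $|p|=|q|=1$.
\end{itemize}
These conditions are stable under suprema and infima. They hold for the Pucci operators multiplied by $|p|^\alpha$, and for $|p|^\alpha\sum a_{ij}(x,p/|p|)X_{ij}$ with uniformly elliptic coefficients which are H\"older in the first variable and Lipschitz in the second. The functions $h$ and $V$ are continuous, with $|h|,|V|\le\Lambda$.

\begin{defi}
A positive continuous function $u$ is a solution of (\ref{eq}) if, whenever $\varphi\in{\cal C}^2$ touches $u$ from above (from below) at a point where $\nabla\varphi\ne0$, the left hand side of (\ref{eq}) computed on $\varphi$ is nonnegative (nonpositive) at that point.
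\end{defi}
The definition in \cite{BD} imposes a further condition where $u$ is locally constant. It is understood in Theorem \ref{known} and in Section \ref{seceig}, and is not needed elsewhere.

We write $d(x)={\rm dist}(x,\partial\Omega)$ and $B_r=B_r(0)$.

\begin{defi}
Let $M\ge2$ and $r_0\in(0,1]$. A bounded domain $\Omega$ satisfies the exterior corkscrew condition if $B_r(\xi)\setminus\overline\Omega$ contains a ball of radius $r/M$, for all $\xi\in\partial\Omega$ and $r\le r_0$. It is an NTA domain if moreover $\Omega\cap B_r(\xi)$ contains such a ball, and any $x,y\in\Omega$ are joined by a curve of length at most $M|x-y|$ along which $Md$ is at least the arc length to the nearer endpoint.
\end{defi}
This is equivalent to the definition in \cite{JK}. Lipschitz domains and the von Koch snowflake are NTA. The uniform exterior cone condition implies the exterior corkscrew condition.

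Constants depending only on $N,a,A,\Lambda,\theta,M$ are called universal, and $c,C$ denote positive universal constants. We write $\cM^\pm$ for the Pucci operators $\cM^\pm_{a/4,4A}$.

We now recall the results that will be used. The first follows from Theorems 1.1 and 1.3 of Imbert and Silvestre \cite{IS}, by covering.

\begin{theo}\label{is}
Let $w\ge0$ be continuous in $B_1$, with $w(0)\le1$. Suppose that $\cM^-(D^2w)\le2\Lambda|\nabla w|$ and $\cM^+(D^2w)\ge-2\Lambda|\nabla w|$ hold in the viscosity sense for test functions with gradient larger than $1$. Then $\|w\|_{{\cal C}^{\beta_0}(\overline B_{3/4})}\le C$ for a universal $\beta_0\in(0,1)$.
\end{theo}

The second is Lin's estimate \cite{L}, in the form of \cite[Proposition 3.1]{ASS}.

\begin{theo}\label{lin}
Let $w$ be continuous, with $|w|\le1$ and $\cM^+(D^2w)\ge0$ in $B_1$. For $t\ge C$, outside a subset of $B_{1/2}$ of measure at most $Ct^{-\eps_1}$, $w$ is touched at each point of $B_{1/2}$ by a paraboloid of opening $t$ lying above $w$ in $B_1$. Here $\eps_1>0$ is universal.
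\end{theo}

By Ishii's lemma we mean \cite[Theorem 3.2]{CIL}. Finally let
$$\cL_\lambda u=F(x,\nabla u,D^2u)+h\cdot\nabla u|\nabla u|^\alpha+(V+\lambda)|u|^\alpha u,$$
\begin{align*}
\bar\lambda(\Omega)&=\sup\{\lambda:\ \exists\,\varphi>0\mbox{ in }\Omega,\ \cL_\lambda\varphi\le0\},\\
\lambda_e(\Omega)&=\sup\{\bar\lambda(O):\ \Omega\subset\subset O,\ O\mbox{ smooth and bounded}\}.
\end{align*}
The following facts, stated in \cite[Section 2]{BD}, are needed only in Section \ref{seceig}.

\begin{theo}\label{known}
Assume hypotheses (H1)--(H5) of \cite{BD}, and let $O$ be a bounded domain.

1) If $O$ is smooth, there is $\varphi\in{\cal C}(\overline O)$ with $\varphi>0$ and $\cL_{\bar\lambda(O)}\varphi=0$ in $O$, and $\varphi=0$ on $\partial O$.

2) Let $u,v\in{\cal C}(\overline O)$, $v>0$ on $\overline O$, and $\cL_\lambda u\ge0\ge\cL_\mu v$ with $\lambda<\mu$. If $u\le v$ on $\partial O$, then $u\le v$ in $O$.
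\end{theo}

\section{Estimates in non smooth domains}

The arguments of this section are classical. We give them in the form needed later.

\subsection{Interior estimates}

\begin{defi}
Let $\eps,\gamma>0$. Let $G$ satisfy (H1) and (H2) with $\alpha=0$, and
$$|G(x,p,X)-G(y,q,X)|\le(\eps|x-y|^\theta+\Lambda|p-q|)|X|\quad\mbox{for }|p|=|q|=1.$$
A continuous function $w$ belongs to $\cS(\eps,\gamma)$ if
$$-\eps|\nabla w|\le G(x,\nabla w,D^2w)\le\eps|\nabla w|$$
holds in the viscosity sense for test functions with gradient larger than $\gamma$. When two functions are said to be in $\cS(\eps,\gamma)$, the operator $G$ is the same for both.
\end{defi}

The class increases with $\eps$ and $\gamma$, and is invariant under addition of constants. It is invariant under $w\mapsto-w$ if $G$ is replaced by $-G(x,-p,-X)$. For $r\le1$ and $m>0$,
\begin{equation}\label{scale}
w\in\cS(\eps,\gamma)\ \Longrightarrow\ m^{-1}w(x_0+r\,\cdot)\in\cS(r^\theta\eps,r\gamma/m).
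\end{equation}
Dividing (\ref{eq}) by $|\nabla u|^\alpha$ and taking $G=|p|^{-\alpha}F$, we see that
\begin{equation}\label{class}
\mbox{a solution with $0<u\le m$ belongs to }\cS(2\Lambda,m).
\end{equation}

\begin{prop}\label{lip}
Let $r\le1$ and let $w\ge0$ be in $\cS(2\Lambda,\gamma)$ in $B_r(x_1)$. Then $w$ is Lipschitz in $B_{r/2}(x_1)$, with constant $C(w(x_1)/r+\gamma)$.
\end{prop}
{\em Proof:} We follow Ishii and Lions \cite{IL}. By scaling assume $x_1=0$, $r=1$, $w(0)+\gamma=1$, so that Theorem \ref{is} applies. Let $\sigma=\min(\theta,\beta_0)/4$ and $\omega(s)=s-s^{1+\sigma}/4$, and fix $x_0\in B_{1/2}$. It is enough to show that
$$w(x)-w(y)-L\omega(|x-y|)-|x-x_0|^2\le0\quad\mbox{on }\overline B_{3/4}\times\overline B_{3/4}$$
for a universal $L$. At a positive maximum, $s=|x-y|$ satisfies $0<s\le C/L$ and $|x-x_0|^2\le Cs^{\beta_0}$. So both points are interior if $L$ is large. Ishii's lemma gives a limiting superjet $(p+2(x-x_0),X+2I)$ at $x$ and a limiting subjet $(p,Y)$ at $y$, with
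$$L/2\le|p|\le L,\quad X\le Y,\quad|X|+|Y|\le CL/s,\quad\tr(Y-X)\ge cLs^{\sigma-1}.$$
Subtracting the two viscosity inequalities,
$$cLs^{\sigma-1}\le CL+C(s^\theta+s^{\beta_0/2})L/s,$$
which is false for $s$ small.\fin

\begin{cor}\label{log}
If $u$ is a positive solution in $B_r(x_1)$, $r\le1$, then $|\nabla\log u|\le C/r$ almost everywhere in $B_{r/2}(x_1)$.
\end{cor}
{\em Proof:} After shrinking the ball slightly, $\log u$ is Lipschitz in it. Let $e(y)=r-|y-x_1|$, let $T$ be the essential supremum of $e|\nabla\log u|$, and pick a point $y$ of differentiability where this quantity is at least $T/2$. Let $J\ge1$ and suppose $T\ge2J$. With $s=Je(y)/T$ we have $u\le \exp(2J)u(y)$ in $B_s(y)$. By (\ref{class}) and Proposition \ref{lip}, $T/2\le CT/J+C\exp(2J)$. The choice $J=4C$ bounds $T$.\fin

\subsection{Barriers and growth near the boundary}

We fix a large universal integer $k$; a further lower bound on it appears in Proposition \ref{two}. The {\em barrier} of the annulus $r_1\le|x-y|\le r_2$ is
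$$b(x)=r_1^k\big(|x-y|^{-k}-r_2^{-k}\big).$$
It vanishes on the outer sphere. If $a(k+1)/4\ge4A(N-1)+1$, then in the annulus
\begin{equation}\label{bar}
0\le b\le1,\qquad|\nabla b|=kr_1^k|x-y|^{-k-1},\qquad\cM^-(D^2b)\ge\frac{|\nabla b|}{|x-y|}.
\end{equation}
A function is said to vanish on a part of $\partial\Omega$ if it tends to zero there. It is then extended by zero outside $\Omega$.

\begin{prop}\label{decay}
Let $s\le c$, and suppose that $B_s(\xi)\setminus\overline\Omega$ contains a ball $B_{s/M}(y)$. If $u$ is a positive solution in $\Omega\cap B_{4s}(\xi)$ vanishing on $\partial\Omega\cap B_{4s}(\xi)$, then
$$\sup_{B_s(\xi)}u\le(1-c)\sup_{B_{4s}(\xi)}u.$$
\end{prop}
{\em Proof:} Let $m$ be the second supremum, $b$ the barrier of $s/M\le|x-y|\le3s$, and $\varphi=m(1-b/2)$. For $s$ small, (\ref{bar}) gives $|\nabla\varphi|>m$ and $\cM^+(D^2\varphi)<-2\Lambda|\nabla\varphi|$. By (\ref{class}), $u-\varphi$ has no positive interior maximum. So $u\le\varphi$ in the annulus, and it remains to note that $B_s(\xi)\subset B_{2s}(y)$.\fin

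Under the exterior corkscrew condition, iteration gives a universal $\beta\in(0,1)$ such that
\begin{equation}\label{holder}
u(x)\le C(|x-\xi|/s)^\beta\sup_{B_s(\xi)}u\qquad\mbox{for }\xi\in\partial\Omega,\ |x-\xi|<s\le r_0.
\end{equation}

\begin{prop}\label{growth}
There are universal $C_0,K\ge1$ with the following property. Let $\Omega$ be NTA, $\xi\in\partial\Omega$ and $r\le r_0/C_0$. Let $u$ be a positive solution in $\Omega\cap B_{C_0r}(\xi)$ vanishing on $\partial\Omega\cap B_{C_0r}(\xi)$. Then for $x,y\in\Omega\cap B_{4r}(\xi)$ and $R=|x-y|+d(x)+d(y)$,
\begin{equation}\label{gr}
\frac{u(y)}{u(x)}\le C\left(\frac{d(y)}R\right)^\beta\left(\frac R{d(x)}\right)^K.
\end{equation}
\end{prop}
{\em Proof:} If $C_0$ is large, all the points and curves below lie in $B_{C_0r/2}(\xi)$, where $|\nabla\log u|\le C/d$. Integrating along the curves of the NTA condition,
\begin{equation}\label{chain}
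u(x')\le C\left(1+\frac{|x'-x''|}{\min(d(x'),d(x''))}\right)^Ku(x'').
\end{equation}
Let $\xi'$ be a boundary point nearest to $y$, and let $B_{R/M}(P)\subset\Omega\cap B_R(\xi')$. We first prove the Carleson estimate $u\le Cu(P)$ in $B_R(\xi')$, as in \cite{CFMS}.

Let $x^*$ maximize $(2R-|\cdot-\xi'|)^Ku$ in $B_{2R}(\xi')$, and let $t=2R-|x^*-\xi'|$. Then $u\le2^Ku(x^*)$ in $B_{t/2}(x^*)$, so (\ref{holder}) forces $d(x^*)\ge ct$. By (\ref{chain}), $t^Ku(x^*)\le CR^Ku(P)$, which proves the estimate.

Now (\ref{holder}) gives $u(y)\le C(d(y)/R)^\beta u(P)$, and (\ref{chain}) gives $u(P)\le C(R/d(x))^Ku(x)$.\fin

\section{A Harnack inequality for differences}

In this section $u$ and $v$ belong to $\cS(\eps,\gamma)$ in an open set $U$, and $z=v-u>0$. We measure the distance between their level sets by
\begin{equation}\label{rho}
\rho(x,y)=|x-y|\left(1+\frac{4\gamma}{u(x)-v(y)}\right)\quad\mbox{if }u(x)>v(y),
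\end{equation}
and $\rho(x,y)=+\infty$ otherwise. Since $z>0$, the function $\rho^{-k}$ is continuous on $U\times U$. Replacing $(u,v)$ by the {\em dual pair} $(-v,-u)$ preserves $z$ and exchanges the two variables of $\rho$.

\begin{theo}\label{diff}
There are universal $\tau\in(0,1)$ and $\ell_0>0$ with the following property. Let $U=B_4$, $0<\delta\le\ell\le\ell_0$ and $\eps,\gamma\le\delta^3$. If $z\ge\delta$ and $\rho\ge\ell$, then
$$\sup_{B_1}z\le\exp(\ell^{-1+\tau})\inf_{B_1}z.$$
\end{theo}

The proof needs two propositions and the following observation. Let $R\le1$ and $B_R(x)\subset U$. If $\rho(x,\cdot)\ge R$, then $v-u(x)+4\gamma\ge0$ in $B_{R/2}(x)$. So, by Proposition \ref{lip} and duality,
\begin{equation}\label{grad}
\begin{aligned}
\rho(x,\cdot)\ge R&\ \Longrightarrow\ |\nabla v|\le C(z(x)+\gamma)/R\ \mbox{ in }B_{R/4}(x),\\
\rho(\cdot,x)\ge R&\ \Longrightarrow\ |\nabla u|\le C(z(x)+\gamma)/R\ \mbox{ in }B_{R/4}(x).
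\end{aligned}
\end{equation}

\subsection{The distance between level sets}

For $T\in S$ with $I\le T\le2I$, let $\rho_T$ be defined by (\ref{rho}) with $|T(x-y)|$ in place of $|x-y|$.

\begin{prop}\label{two}
The following holds if $k$ is large and $\eps\le c$. Let $\varphi\in{\cal C}^2$, and let $\rho_T(x,y)^{-k}-\varphi(x)$ have a local maximum at $(x_0,y_0)\in U\times U$. Suppose that $\rho_0=\rho_T(x_0,y_0)\le2$ and $|\nabla\varphi(x_0)|\le\rho_0^{-k-1}$. Then
$$\cM^+(D^2\varphi(x_0))\ge-C\eps|x_0-y_0|^{-k-2}.$$
\end{prop}
{\em Proof:} In the variables $Tx$ the functions belong to $\cS(4\eps,\gamma)$, with $4A$ and $C\Lambda$ in place of $A$ and $\Lambda$. Moreover $\cM^+_{a,4A}(T^{-1}XT^{-1})\le\cM^+(X)$. So it is enough to take $T=I$ and to prove the conclusion for $\cM^+_{a,A}$. Until the last step the constants do not depend on $k$.

\medskip
{\em Step 1: the jets.} Adding a constant, assume $\varphi(x_0)=\rho_0^{-k}$. Set
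$$r=|x_0-y_0|,\qquad\nu=\frac{x_0-y_0}r,\qquad t_0=\frac r{\rho_0}\in(0,1),\qquad f=t_0\varphi^{-1/k}.$$
Then $f(x_0)=r$, and $q=\nabla f(x_0)$ satisfies $|q|\le1/k$. Let $\chi(t)=t/(1-t)$. Near $(x_0,y_0)$ the inequality $\rho\ge\varphi^{-1/k}$ reads
$$u(x)-v(y)\le\Psi(x,y):=4\gamma\chi\big(t_0|x-y|/f(x)\big),$$
with equality at $(x_0,y_0)$. The function $\Psi-\Psi(x_0,y_0)$ is the product of $|x-y|-f(x)$ and of a ${\cal C}^2$ function whose value at $(x_0,y_0)$ is
$$\lambda=\frac{4\gamma}{\rho_0(1-t_0)^2}>2\gamma.$$
Let $\Pi=I-\nu\nu^t$. Ishii's lemma, with a sufficiently small parameter, gives a limiting superjet $\lambda(\nu-q,X+\eps I)$ of $u$ at $x_0$ and a limiting subjet $\lambda(\nu,Y-\eps I)$ of $v$ at $y_0$, such that
\begin{equation}\label{ishii}
(X+D^2f(x_0))\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac{|\Pi(\xi-\zeta)|^2}r\quad\mbox{whenever }\nu\cdot\zeta=(\nu-q)\cdot\xi.
\end{equation}
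Indeed such vectors $(\xi,\zeta)$ are tangent to $\{|x-y|=f(x)\}$, and on them $D^2\Psi$ equals $\lambda D^2(|x-y|-f(x))$. Both gradients are larger than $\gamma$, so
\begin{equation}\label{visc}
G(x_0,\nu-q,X)\ge-C\eps,\qquad n:=C\eps-G(y_0,\nu,Y)\ge0.
\end{equation}

{\em Step 2: the matrix inequality.} Let $t=r/(1+r|Y|)$ and $E=\nu q^t+t\Pi Y$. The choice $\zeta=\xi-E\xi$ is allowed in (\ref{ishii}), and gives
$$X+D^2f\le Y-E^tY-YE+E^tYE+r^{-1}t^2Y\Pi Y.$$
We have $E^tE=qq^t+t^2Y\Pi Y$ and $t^2(|Y|+1/r)=t$. Therefore
$$X+D^2f\le Y-tY\Pi Y+3|q||Y|I.$$
Put $\mu=|q|+\eps$. By (\ref{visc}), the ellipticity of $G$ and its continuity in $x$ and $p$,
\begin{equation}\label{gain}
\cM^-_{a,A}(D^2f)\le C\eps-n-at|\Pi Y|^2+C\mu|Y|.
\end{equation}

{\em Step 3: absorbing the last term.} The matrix $Y$ differs from $(Y\nu\cdot\nu)\nu\nu^t$ by at most $2|\Pi Y|$. By ellipticity $a|Y\nu\cdot\nu|\le|G(y_0,\nu,Y)|+C|\Pi Y|$, hence
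$$|Y|\le C(|\Pi Y|+n+\eps).$$
Note that $\mu$ is as small as we wish. If $|\Pi Y|\le n+\eps$, then $C\mu|Y|\le n+\eps$, and the right hand side of (\ref{gain}) is at most $C\eps$. Otherwise $|Y|\le C|\Pi Y|$, and it is at most
$$C\eps-c\min(r|Y|^2,|Y|)+C\mu|Y|\le C\eps+C\mu^2/r.$$
Since $r\le2$, in both cases $\cM^-_{a,A}(D^2f)\le C_1(|q|^2+\eps)/r$.

Now take $k$ so large that $a(k+1)\ge C_1$. At $x_0$,
$$\cM^+_{a,A}(D^2f^{-k})\ge kr^{-k-1}\left(\frac{a(k+1)|q|^2}r-\cM^-_{a,A}(D^2f)\right)\ge-C\eps r^{-k-2}.$$
As $\varphi=t_0^kf^{-k}$ and $t_0<1$, the result follows.\fin

\subsection{Almost parallel level sets}

The next proposition shows that $z$ is almost constant near a point where the distance between the level sets is almost minimal.

\begin{prop}\label{rigid}
Let $U=B_{100}$, $0<\kappa\le c$ and $\eps,\gamma\le\kappa^2$. Suppose that $z(0)=1$, that $\rho\ge1-\kappa$, and that $\rho(0,y_0)=1$ for some $y_0$. Then
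$$|z-1|\le C\kappa^{1/(8k)}\quad\mbox{in }B_1.$$
\end{prop}
{\em Proof:} By (\ref{grad}), $|\nabla z|\le C(z+\gamma)$ in $B_{90}$. Hence in that ball $c\le z\le C$ and $|\nabla u|+|\nabla v|\le C$. In particular $u(x)>v(y)$ implies $|x-y|\ge c$. If $|x-y|\le1-2\kappa$, the bound on $\rho$ gives $u(x)-v(y)\le4\gamma/\kappa\le4\kappa$. So
\begin{equation}\label{sep}
u(x)\le v(y)+C\kappa+C(|x-y|-1)^+\qquad\mbox{for }x,y\in B_{90}.
\end{equation}
Let $\nu=y_0/|y_0|$, $\Pi=I-\nu\nu^t$, $T=I+\Pi$ and $s=\kappa^{1/(4k)}$. Then $\rho_T\ge\rho\ge1-\kappa$ and $\rho_T(0,y_0)=1$.

\medskip
{\em Step 1: for each $x_1\in B_{20}$ there are $x\in\overline B_s(x_1)$ and $y$ with $\rho_T(x,y)\le1+\sqrt\kappa$.}

Suppose not, and let $\phi(x)=\max_{|y|\le60}\rho_T(x,y)^{-k}$. Then $\phi\le(1-\kappa)^{-k}$, $\phi(0)\ge1$, and $\phi\le1-\sqrt\kappa/2$ on $\overline B_s(x_1)$. Let $b$ be the barrier of $s\le|x-x_1|\le30$, and
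$$\varphi=(1-\kappa)^{-k}-\tfrac12\sqrt\kappa\,b.$$
We have $\phi\le\varphi$ on both spheres, while $\varphi(0)\le1+C\kappa-c\kappa^{3/4}<1$. So $\phi-\varphi$ has a positive maximum inside the annulus. There $\phi\ge1/2$ and $|\nabla\varphi|\le C\sqrt\kappa/s$, which is small. Proposition \ref{two} gives $\cM^+(D^2\varphi)\ge-C\kappa^2$, whereas (\ref{bar}) gives $\cM^+(D^2\varphi)\le-c\kappa^{3/4}$. This is a contradiction.

\medskip
{\em Step 2: $u$ and $v$ almost depend only on $x\cdot\nu$.}

For $x,y$ as in Step 1 we have $|T(x-y)|/|x-y|=\rho_T/\rho\le1+C\sqrt\kappa$. Thus
$$|\Pi(x-y)|\le C\kappa^{1/4},\qquad|x-y|\le1+\sqrt\kappa,\qquad v(y)<u(x).$$
For $e\perp\nu$ with $|e|\le1$ this gives $|x+e-y|\le1+C(\sqrt\kappa+|e|^2)$. By (\ref{sep}), $u(x+e)\le u(x)+C(\sqrt\kappa+|e|^2)$. By the Lipschitz bound,
$$u(x_1+e)\le u(x_1)+C(s+|e|^2)\qquad\mbox{for all }x_1\in B_{20}.$$
Adding at most $C/\sqrt s$ such inequalities with $|e|\le\sqrt s$, we obtain
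\begin{equation}\label{oned}
|u(x)-u(x')|\le C\sqrt s\qquad\mbox{for }x,x'\in B_{20},\ x-x'\perp\nu.
\end{equation}
The same argument for the dual pair, with $y_0\in B_1$ in the role of $0$, gives (\ref{oned}) for $v$.

\medskip
{\em Step 3: $u$ and $v$ are almost affine.}

Write $t=x\cdot\nu$, and let $l_u$ be the affine function of $t$ which agrees with $u$ at $\pm3\nu$. On the cylinder $|t|\le3$, $|\Pi x|\le1$ consider
$$\varphi=l_u+\vartheta\big(|\Pi x|^2-Jt^2\pm7Jt\big),\qquad\vartheta=C_2\sqrt s,$$
where the sign is that of the slope of $l_u$, and $J$, $C_2$ are large universal constants. Then $\gamma<J\vartheta\le|\nabla\varphi|\le C$ and $\cM^+(D^2\varphi)\le-\vartheta<-\eps|\nabla\varphi|$. So the maximum of $u-\varphi$ is not interior. By (\ref{oned}) it is not attained where $|\Pi x|=1$, because the point of the axis with the same $t$ gives a larger value. It is therefore attained where $|t|=3$, and it is at most $C\sqrt s$.

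Arguing likewise with $-u$ and using (\ref{oned}), we get $|u-l_u|\le C\sqrt s$ in $B_3$. In the same way $|v-l_v|\le C\sqrt s$ in $B_3$, with $l_v$ affine.

By (\ref{sep}), the function $v(x+y_0)-u(x)$ is at least $-C\kappa$ in $B_1$, and it is negative at $0$. So the affine function $l_v(x+y_0)-l_u(x)$ is at least $-C\sqrt s$ in $B_1$ and at most $C\sqrt s$ at $0$. Its gradient, which is that of $l_v-l_u$, is then at most $C\sqrt s$. Hence $|z-z(0)|\le C\sqrt s$ in $B_1$.\fin

\noindent{\em Proof of Theorem \ref{diff}.} By (\ref{grad}), $|\nabla\log z|\le C/\ell$ in $B_3$. Also, if $x\in\overline B_3$ and $u(x)>v(y)$, then $|x-y|\ge c\ell$. Set
$$\omega=\ell^{1/(32k)},\qquad H=\ell/\omega,\qquad L=\ell^{-1/2},$$
and for $x\in\overline B_3$,
$$R(x)=\min\Big(H,\inf_y\rho(x,y)\Big),\qquad\phi(x)=(\ell/R(x))^k\in[\omega^k,1].$$

Let $\varphi$ touch the continuous function $\phi$ from above at $x\in B_3$, with $|\nabla\varphi(x)|\le L$. We claim that $\cM^+(D^2\varphi(x))\ge-1$. If $R(x)=H$, then $x$ is a local minimum of $\varphi$, and this is clear. Otherwise Proposition \ref{two} applies to $\ell^{-k}\varphi$, because $\ell^{-k}L\le H^{-k-1}$. It gives $\cM^+(D^2\varphi)\ge-C\eps\ell^{-2}\ge-1$.

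Now let
$$\hat\phi(x)=\max_{y\in\overline B_3}\big(\phi(y)-L|x-y|\big).$$
The maximum is attained within distance $1/L$ of $x$. A test function touching $\hat\phi$ from above has gradient at most $L$, and a translate of it, plus a constant, touches $\phi$. So $\cM^+(D^2\hat\phi)\ge-1$ in $B_{5/2}$.

If $\hat\phi(x)>\phi(x)$, then $\hat\phi$ grows with slope $L$ from $x$ towards the maximum point. So any function touching $\hat\phi$ from above at $x$ has gradient at least $L$. On the other hand, a paraboloid of opening $t\ge1$ which touches $\hat\phi$ at $x$, and lies above it in a ball of fixed radius about $x$, has gradient at most $Ct$ there. We apply Theorem \ref{lin} to a multiple of $\hat\phi+C|x|^2$, on finitely many balls, with $t=cL$. It follows that
$$E=\{x\in B_2:\ \hat\phi(x)>\phi(x)\}\quad\mbox{satisfies}\quad|E|\le C\ell^{\eps_1/2}.$$
Let $R'$ and $E'$ be the corresponding objects for the dual pair. We claim that
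\begin{equation}\label{good}
|\log z-\log z(x)|\le C\omega\ \mbox{ in }B_\ell(x),\qquad\mbox{for all }x\in B_2\setminus(E\cup E').
\end{equation}
If $R(x)=R'(x)=H$, this follows from (\ref{grad}). Otherwise, by duality, we may assume that $R=R(x)<H$. As $x\notin E$, in $B_{100R}(x)$ we have
$$\phi\le\phi(x)+100LH\le(1+100\ell^{1/2}\omega^{-k-1})\phi(x)\le(1+\kappa)\phi(x),\qquad\kappa=\ell^{1/4}.$$
So $\rho\ge(1-\kappa)R$ for pairs of points of that ball, and $\rho(x,y_0)=R$ for some $y_0$. The functions $u(x+R\,\cdot)/z(x)$ and $v(x+R\,\cdot)/z(x)$ belong to $\cS(\eps,\gamma/z(x))$, and $\gamma/z(x)\le\delta^2\le\kappa^2$. Proposition \ref{rigid} applies to them. Since $R\ge\ell$ and $\kappa^{1/(8k)}=\omega$, it gives (\ref{good}).

Finally let $f$ be the mollification of $\log z$ at scale $\ell$. In $B_2$ we have $|f-\log z|\le C$ and $|\nabla f|\le C/\ell$. Outside $E\cup E'$, (\ref{good}) gives $|\nabla f|\le C\omega/\ell$. By Morrey's inequality,
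$$\mathop{\rm osc}_{B_1}\log z\le C+C\|\nabla f\|_{L^{N+1}(B_2)}\le C+\frac C\ell\left(\omega+\ell^{\eps_1/(2N+2)}\right).$$
This is at most $\ell^{-1+\tau}$ if $\tau$ and $\ell_0$ are small.\fin

\section{The boundary Harnack inequality}

\begin{theo}\label{bhi}
Let $F$ satisfy (H1), (H2) and (L). Let $\Omega$ be an NTA domain, $\xi\in\partial\Omega$ and $r\le r_0/C_0$. Let $u$ and $v$ be positive solutions of (\ref{eq}) in $\Omega\cap B_{C_0r}(\xi)$, possibly with different coefficients $h$ and $V$, which vanish on $\partial\Omega\cap B_{C_0r}(\xi)$. Then
$$\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)}\qquad\mbox{for all }x,y\in\Omega\cap B_r(\xi),$$
where $C$ and $C_0$ depend only on $N,a,A,\Lambda,\theta$ and $M$.
\end{theo}
{\em Proof:} By translation and dilation, which preserve (\ref{class}), (\ref{gr}) and the bound $|\nabla\log u|\le C/d$, assume $\xi=0$ and $r=1$. Normalize $\sup_{B_4}u=\sup_{B_4}v=1$. By (\ref{gr}),
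\begin{equation}\label{low}
cd^K\le u,v\le1\quad\mbox{in }\Omega\cap B_4.
\end{equation}
By symmetry it is enough to prove that $u\le Cv$ in $\Omega\cap B_1$.

With $\tau$ from Theorem \ref{diff}, define on $[0,1]$
$$g(t)=\int_0^t\left(2-\big(\log(e/s)\big)^{-\tau}\right)ds.$$
Then $1\le g'\le2$ and $g''(t)=-\tau t^{-1}(\log(e/t))^{-1-\tau}$. For $\sigma>0$ let
$$\psi(x)=\sigma+\big((|x|-1)^+\big)^{2K},\qquad Q=\sup_{\Omega\cap B_4}\frac{u-\psi}{g(v)}.$$
We shall prove that $Q\le C$; letting $\sigma\to0$ then ends the proof. We may assume $Q>0$. Then $Q$ is attained at some $x_0\in\Omega\cap B_2$. By (\ref{low}) it suffices to bound $d_0=d(x_0)$ from below. So we suppose that $d_0$ is smaller than a suitable universal constant, and seek a contradiction.

\medskip
{\em Step 1: blow up at $x_0$.} Let $K_1=K/\beta$ and $\beta_1=\beta/K$, and fix a universal $n>(K_1+1)(k+2)+2$. Set
$$\delta=d_0^{\theta/(2n)},\qquad\eps=\delta^n,\qquad\eta=\big(\log(1/d_0)\big)^{-1-\tau}.$$
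Write $u_0=u(x_0)$ and $v_0=v(x_0)$. We have $(|x_0|-1)^+\le u_0^{1/(2K)}$ and, by (\ref{low}), $u_0^{1/(2K)}\ge c\sqrt{d_0}$. Hence for $|x-x_0|\le4d_0/\delta$,
$$\psi(x)-\psi(x_0)\le Cu_0^{1-1/(2K)}d_0/\delta\le Cu_0\sqrt{d_0}/\delta\le\delta u_0.$$
Again by (\ref{low}), $-g''\ge c\eta/v_0$ on $[v_0/2,2v_0]\cap(0,1]$. As $g$ is concave, for $0\le tv_0\le1$,
$$g(tv_0)\le g(v_0)+g'(v_0)v_0\big(t-1-c\eta\min((t-1)^2,1)\big).$$

From now on $u$ and $v$ denote $u(x_0+d_0\,\cdot)/u_0$ and $v(x_0+d_0\,\cdot)/v_0$, while $\Omega$ and $d$ refer to the rescaled domain. Thus $u(0)=v(0)=d(0)=1$. We work in $U=\Omega\cap B_{4/\delta}$. Let
$$m=Qg'(v_0)v_0/u_0\in(0,1],\qquad w=1+2\delta+m(v-1),\qquad z=w-u.$$
The maximality of $x_0$ and the two inequalities above give
\begin{equation}\label{z}
z(0)=2\delta,\qquad z\ge\delta+cm\eta\min((v-1)^2,1)\quad\mbox{in }U.
\end{equation}
By (\ref{gr}), $u,v\le C(1+|x|)^K\le C\delta^{-K}$ in $U$. By (\ref{scale}) and (\ref{class}), $u$ and $w$ belong to $\cS(2\Lambda d_0^\theta,Cd_0\delta^{-K})$, hence to $\cS(\eps,\eps)$. Let $\rho$ be the function (\ref{rho}) of the pair $(u,w)$, with $\gamma=\eps$.

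By (\ref{gr}) and the interior corkscrew condition at a large universal scale, there is a point $P$ with $|P|\le C$, $d(P)\ge1$ and $4\le u(P),v(P)\le C$. Since $z(P)>0$, we get $m\ge c$. So (\ref{z}) gives
\begin{equation}\label{out}
z\ge c\eta\ \mbox{ in }U\setminus\Sigma,\qquad\mbox{where }\Sigma=\{x\in U:\ 1/2<v(x)<2\}.
\end{equation}
In particular $z(P)\ge c\eta$.

\medskip
{\em Step 2: the level sets are at distance at least $c\eta$.} Let $\phi(x)=\sup_{y\in U}\rho(x,y)^{-k}$. We claim that, for any large universal $s_0$,
\begin{equation}\label{claim}
\phi\le C\eta^{-k}\quad\mbox{in }\Sigma\cap B_{s_0}.
\end{equation}
Let $1\le s\le1/\delta$. Applying (\ref{gr}) to $v$ at the points $0$ and $x$, in both orders, we find that $\Sigma$ is thin:
\begin{equation}\label{thin}
cs^{-K_1}\le d(x)\le Cs^{1-\beta_1}\qquad\mbox{for }x\in\overline\Sigma\cap\overline B_s.
\end{equation}
For such $x$ we have $|\nabla w|\le C/d(x)$ in $B_{d(x)/2}(x)$. Therefore
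\begin{equation}\label{far}
w(y)<u(x)\ \Longrightarrow\ |x-y|\ge cs^{-K_1}\min(z(x),1)\ge cs^{-K_1}\delta.
\end{equation}
Let $\Phi_s=(C_3s^{K_1}/\eta)^k$, with $C_3\ge k$ large. By (\ref{out}) and (\ref{far}), $\phi\le\Phi_s$ on $\partial\Sigma\cap\overline B_s$. By (\ref{thin}), if $x\in\overline\Sigma\cap\overline B_s$ and $\rho(x,y)^{-k}\ge\Phi_s$, then $|x-y|\le d(x)/4$. So the function
$$f=(\phi-\Phi_s)^+\ \mbox{ in }\Sigma,\qquad f=0\ \mbox{ elsewhere},$$
is continuous on $\overline B_s$, and where $f>0$ the supremum defining $\phi$ is attained.

Let $R=Cs^{1-\beta_1}$, with $C$ so large that $R\ge M$ and $d\le R$ on $\Sigma\cap B_s$. Let $x_1\in\Sigma$ with $B_{5R}(x_1)\subset B_s$, and put $f_1=1+\sup_{B_{5R}(x_1)}f$. There is a ball $B_{R/M}(y_1)$ outside $\Omega$ with $|y_1-x_1|\le2R$. Let $b$ be the barrier of $R/M\le|x-y_1|\le3R$, and $\varphi=f_1(1-b/2)$. On both spheres $f\le\varphi$.

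Suppose that $f-\varphi$ has a positive maximum in the annulus. At that point $\phi\ge\max(\Phi_s,f_1/2)$, so
$$|\nabla\varphi|\le kf_1/2\le\phi^{1+1/k}.$$
Then (\ref{bar}), Proposition \ref{two} and (\ref{far}) give
$$-c\delta^2\ge\cM^+(D^2\varphi)\ge-C\delta^{\,n-(K_1+1)(k+2)},$$
which is impossible by the choice of $n$. Hence $f\le\varphi$, and $f(x_1)\le(1-c)f_1$.

Iterating this inequality $\lfloor s/(10R)\rfloor$ times,
$$\sup_{B_{s/2}}f\le C+Ce^{-cs^{\beta_1}}\sup_{B_s}f.$$
In terms of $\mu(s)=(\eta s^{-K_1})^k\sup_{\Sigma\cap B_s}\phi$, this gives
$$\mu(s/2)\le C+Ce^{-cs^{\beta_1}}\mu(s),\qquad1\le s\le1/\delta.$$
By (\ref{far}), $\mu(1/\delta)\le C\delta^{-k}$. So the case $s=1/\delta$ gives $\mu(1/(2\delta))\le C$. For $s\ge s_0$ we have $\mu(s/2)\le C+\mu(s)/2$. Halving $s$ until it falls in $[s_0,2s_0]$, we obtain (\ref{claim}).

\medskip
{\em Step 3: conclusion.} Join $0$ to $P$ by a curve $\Gamma$ of length at most $C$ on which $d\ge8r_*$, with $r_*\le1$ universal. Let $x$ be within distance $4r_*$ of $\Gamma$. Then $\rho(x,\cdot)\ge c\eta$. This follows from (\ref{claim}) if $x\in\Sigma$, and from (\ref{out}) and the Lipschitz bound on $w$ otherwise.

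So Theorem \ref{diff} applies, with $\ell=c\eta$, to $u(x_i+r_*\,\cdot)$ and $w(x_i+r_*\,\cdot)$ for every $x_i\in\Gamma$. A chain of a bounded number of balls gives
$$c\eta\le z(P)\le\exp(C\eta^{-1+\tau})z(0)=2d_0^{\theta/(2n)}\exp\left(C\big(\log(1/d_0)\big)^{1-\tau^2}\right).$$
For small $d_0$ the right hand side is at most $d_0^{\theta/(4n)}$, while $\eta$ is a power of $\log(1/d_0)$. This is the desired contradiction.\fin

\section{Maximum principle and eigenvalues}\label{seceig}

In this section we also assume hypotheses (H1)--(H5) of \cite{BD}, so that Theorem \ref{known} is available. We say that the maximum principle holds for $\lambda$ if every $w\in{\cal C}(\overline\Omega)$ with $\cL_\lambda w\ge0$ in $\Omega$ and $w\le0$ on $\partial\Omega$ is nonpositive.

\begin{theo}\label{eig}
Let $F$ satisfy (L), and suppose that one of the following holds:

a) $F(x,p,X)=|p|^\alpha G(x,X)$, and $\Omega$ satisfies the exterior corkscrew condition;

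b) $\Omega$ is an NTA domain.

\noindent Then $\lambda_e(\Omega)=\bar\lambda(\Omega)$, and the maximum principle holds if and only if $\lambda<\bar\lambda(\Omega)$. Moreover $\bar\lambda(\Omega)$ is the one and only value of $\lambda$ for which $\cL_\lambda\varphi=0$ has a positive solution vanishing on $\partial\Omega$.
\end{theo}

\begin{rema}\rm
In case a), (L) follows from hypothesis (H4) of \cite{BD}, so nothing is added to the assumptions of that paper. Indeed let $r=|x-y|$ be small, and normalize $|X|=r^{\alpha/2-1}$. The matrices $X$ and $Y=-X-r^\alpha I$ are admissible in (H4) with $\zeta=r^{-2}$. This bounds $G(x,X)-G(y,X)$ by a constant times $r^\alpha=r^{1+\alpha/2}|X|$.
\end{rema}

In case a) the domain has no interior regularity, and Theorem \ref{bhi} is replaced by a weaker comparison.

\begin{prop}\label{power}
In the cases of Theorem \ref{eig}, let $u$ and $v$ be positive solutions of (\ref{eq}) in $\Omega$, possibly with different $V$, vanishing on $\partial\Omega$. Then for every $s>1$, $u^s/v$ tends to zero on $\partial\Omega$.
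\end{prop}
{\em Proof:} In case b), $u/v$ is bounded, by Theorem \ref{bhi} and the compactness of $\partial\Omega$. Consider case a). We first show that there are $\beta_2,d_1>0$, independent of $u$ and $v$, such that
\begin{equation}\label{layer}
u\le v\mbox{ on }\{u\ge1\},\quad\{u<1\}\subset\{d<d_1\}\quad\Longrightarrow\quad u-v\le d^{\beta_2}\mbox{ in }\Omega.
\end{equation}
Let $4c_0=M^{-k}(2^{-k}-3^{-k})$, and fix $0<\beta_2<\min(\beta,\theta/3)$ with $3^{\beta_2}\le1+c_0$. Suppose that the conclusion of (\ref{layer}) fails. By (\ref{holder}), $(u-v)/d^{\beta_2}$ attains its maximum at some $x_0\in\Omega$. Put $d_0=d(x_0)<d_1$ and $m=(u-v)(x_0)$, so that $d_0^{\beta_2}<m<1$. Rescale space so that $x_0=0$ and $d(0)=1$. Then $u-v\le md^{\beta_2}$.

Take a ball $B_{1/M}(y_1)$ outside $\Omega$ with $|y_1|\le2$. Let $b$ be the barrier of $1/M\le|x-y_1|\le3$, and $\psi=m(3^{\beta_2}-b/2)$. Then $\psi\ge m/2$, $\psi\ge u-v$ on both spheres, and $\psi(0)\le(1-c_0)m$. Let $W$ be the open subset of the annulus where $u-v>\psi$. On $\overline W$ we have $d\ge c_1=2^{-1/\beta_2}$ and $v<u<1$. By Corollary \ref{log}, (\ref{scale}) and (\ref{class}), in the $c_1/2$-neighbourhood of $W$ the functions $u$ and $v$ are $C$-Lipschitz and belong to $\cS(\eps,\eps)$, with $\eps=Cd_0^\theta$.

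Let $\ell=c_2m$ with $c_2$ small. Maximize
$$u(x)-v(y)-\psi(\zeta)-\ell^{-3}\big(|x-\zeta|^4+|y-\zeta|^4\big)$$
over $\zeta\in\overline W$ and $|x-\zeta|,|y-\zeta|\le c_1/4$. At a maximum point $|x-\zeta|+|y-\zeta|\le C\ell$. The maximum is at least $c_0m$ and at most $(u-v-\psi)(\zeta)+C\ell$. So the point is interior, and
$$p=4\ell^{-3}|x-\zeta|^2(x-\zeta),\qquad p'=4\ell^{-3}|y-\zeta|^2(\zeta-y)$$
are bounded and satisfy $p-p'=\nabla\psi(\zeta)$. Recall that $\cM^+(D^2\psi)\le-cm$, and note that $|\nabla\psi|\ge cm>2\eps$ if $d_1$ is small. There are three cases.

If $|p|\le\eps$, then $|p'|>\eps$. Fix $x$ and move $y$ and $\zeta$ together. Then $v$ is touched from below, with gradient $p'$, by a translate of $-\psi-\ell^{-3}|x-\cdot|^4$ plus a constant. The Hessian of the quartic term is at most $C\eps^{2/3}/\ell$. Hence $cm\le C\eps^{2/3}/\ell+C\eps$.

If $|p'|\le\eps$, the same inequality follows by touching $u$ from above.

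If both exceed $\eps$, move $x$ and $\zeta$ together and apply Ishii's lemma in $(x,y)$. It gives limiting jets $(p,X)$ for $u$ and $(p',Y)$ for $v$, with $X\le Y+D^2\psi(\zeta)$ and $|Y|\le C/\ell$. As $G$ does not depend on the gradient, $cm\le C\eps/\ell+C\eps$.

In all cases $m^2\le C\eps^{2/3}$, that is $m\le Cd_0^{\theta/3}$. For small $d_1$ this contradicts $m>d_0^{\beta_2}$, and (\ref{layer}) is proved.

Now let $Q_j$ be the maximum of $u/v$ on $\{u\ge2^{-j}\}$, and let $\delta_j$ be the supremum of $d^{\beta_2}$ on $\{u<2^{-j}\}$. Then $\delta_j\to0$. For large $j$, (\ref{layer}) applied to $2^ju$ and $2^jQ_jv$ gives
$$u-Q_jv\le2\delta_ju\quad\mbox{on }\{2^{-j-1}\le u<2^{-j}\}.$$
So $Q_{j+1}\le Q_j/(1-2\delta_j)$, and $Q_j=2^{o(j)}$. On the same set $u^s/v\le2^{-j(s-1)}Q_{j+1}$, which tends to zero.\fin

\noindent{\em Proof of Theorem \ref{eig}.} Let $H_j\subset\subset\Omega$ be smooth domains increasing to $\Omega$. Let $O_j\supset\overline\Omega$ be decreasing smooth domains contained in the $1/j$-neighbourhood of $\Omega$. By monotonicity,
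$$\bar\lambda(O_j)\uparrow\lambda_e,\qquad\bar\lambda(H_j)\downarrow\mu,\qquad\lambda_e\le\bar\lambda(\Omega)\le\mu.$$
Let $u_j$ and $v_j$ be the eigenfunctions of $O_j$ and $H_j$, with supremum $1$. We increase $\Lambda$ so that it bounds all the zero order coefficients.

At points of $\partial\Omega$, Proposition \ref{decay} applies to both sequences, with $2M$ in place of $M$, at all small scales larger than $C/j$. So, for some constant $C'$ independent of $j$,
$$u_j(x),v_j(x)\le C'(|x-\xi|+1/j)^{\beta'}\qquad\mbox{for }\xi\in\partial\Omega,$$
with $\beta'>0$. In particular the maximum points stay in a compact subset of $\Omega$. By Corollary \ref{log}, subsequences converge locally uniformly to positive functions $u$ and $v$, which vanish on $\partial\Omega$. By the stability of viscosity solutions, as in \cite{BD}, $\cL_{\lambda_e}u=0$ and $\cL_\mu v=0$.

Suppose that $\lambda_e<\lambda<\mu$ for some $\lambda$. Choose $s>1$ with $s^{1+\alpha}(V+\lambda_e)\le V+\lambda$. For positive $\varphi$ one has $D^2(\varphi^s)\ge s\varphi^{s-1}D^2\varphi$. So (H1) and (H2) give $\cL_\lambda(u^s)\ge0$. By Theorem \ref{known}, 2), applied to $u^s$ and a multiple of $v$,
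$$\max_{\overline H_j}\frac{u^s}v=\max_{\partial H_j}\frac{u^s}v.$$
The right hand side tends to zero by Proposition \ref{power}, which contradicts $u>0$. Hence $\lambda_e=\bar\lambda(\Omega)=\mu$.

Let $\lambda<\bar\lambda(\Omega)$. Then $\lambda<\bar\lambda(O_j)$ for some $j$, and $u_j>0$ on $\overline\Omega$. If $\cL_\lambda w\ge0$ and $w\le0$ on $\partial\Omega$, Theorem \ref{known} gives $w\le tu_j$ for every $t>0$. So the maximum principle holds. For $\lambda\ge\bar\lambda(\Omega)$ it is violated by $v$.

Finally, the eigenvalue of a positive eigenfunction is at most $\bar\lambda(\Omega)$ by definition, and at least $\bar\lambda(\Omega)$ by the maximum principle.\fin

\begin{cor}
Under the hypotheses of Theorem \ref{eig}:

1) Let $\Omega_j$ be bounded domains which eventually contain each compact subset of $\Omega$ and are eventually contained in each neighbourhood of $\overline\Omega$. Then $\bar\lambda(\Omega_j)\to\bar\lambda(\Omega)$.

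2) Suppose that $\Omega$ satisfies the uniform exterior cone condition. Then for every $\lambda<\bar\lambda(\Omega)$ and every $f\le0$ continuous on $\overline\Omega$, the problem $\cL_\lambda u=f$ in $\Omega$, $u=0$ on $\partial\Omega$, has a nonnegative H\"older continuous solution.
\end{cor}
{\em Proof:} For each $i$ we have $H_i\subset\Omega_j\subset O_i$ when $j$ is large, and 1) follows from $\lambda_e=\mu$. Statement 2) is proved for $\lambda<\lambda_e$ in \cite[Section 5]{BD}.\fin

\end{document}
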